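# Resilience of $k$-cycles in random and pseudorandom graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the Pósa–Seymour theorem, minimum degree $kn/(k+1)$ forces the $k$-th power of a Hamilton cycle in a large graph. We determine the exponent of $p$ at which this spanning statement transfers to $G_{n,p}$.

Consider subgraphs of minimum degree $(k/(k+1)+o(1))np$ in which every vertex keeps a constant fraction of its copies of $K_{k+1}$. For $k=2,3,4$, w.h.p. all of them contain the $k$-th power of a Hamilton cycle once $p$ exceeds $n^{-1/3}$, $n^{-3/11}$, $n^{-4/17}$, respectively, by a polylogarithmic factor. For $k\ge5$, density $n^{-1/k+o(1)}$ suffices. All these exponents are optimal. In particular, a theorem of Fischer, Škorić, Steger and Trujić on triangle resilience fails in part of its stated range.

We also prove a deterministic almost spanning Pósa–Seymour theorem relative to any graph in which the common neighbourhoods of cliques are expanders. It contains the random graph theorem of Škorić, Steger and Trujić. It also applies to $(p,\beta)$-bijumbled graphs with $\beta=o(p^kn)$, which is optimal for $k=2$. The previous requirement was $\beta=o(p^{3k+1/2}n)$.

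## 1 Introduction

A *$k$-cycle* is the graph obtained from a cycle by joining all pairs of vertices at distance at most $k$, and a *$k$-path* is defined in the same way. Pósa and Seymour conjectured that Dirac's theorem extends to $k$-cycles, and this is known for large graphs.

**Theorem 1.1** (Komlós, Sárközy, Szemerédi [15]). *For every $k$ and all large $n$, every graph on $n$ vertices with minimum degree at least $kn/(k+1)$ contains a spanning $k$-cycle.*

Sudakov and Vu [23] began the systematic study of such theorems relative to a sparse host graph. The *local resilience* of a host with respect to a property is the largest fraction of the edges at each vertex that an adversary may delete without being able to destroy the property. For Hamiltonicity it is $1/2+o(1)$, both in random graphs [17] and in spectral expanders [10].

For $k\ge2$, Škorić, Steger and Trujić [21] improved on results from [1, 20] as follows. If $p\ge C(\log n/n)^{1/k}$, then w.h.p. every subgraph of $G_{n,p}$ with minimum degree $(k/(k+1)+o(1))np$ contains a $k$-cycle on $(1-o(1))n$ vertices. A degree condition alone cannot give a spanning $k$-cycle, because the adversary can delete every edge inside one neighbourhood [12].

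The natural remedy is to require that every vertex stays in many copies of $K_{k+1}$. The spanning bandwidth theorem of Allen, Böttcher, Ehrenmüller, Schnitzer and Taraz [2] gives a result of this kind for $p\ge C(\log n/n)^{1/(2k)}$. For $k=2$, Fischer, Škorić, Steger and Trujić [11] state that keeping a $(4/9+o(1))$-fraction of the triangles at each vertex is enough whenever $p\ge Cn^{-1/2}\log^3n$.

We find the correct exponent for every $k$. Put
$$b_k=\frac{k^2+5k-2}{2k},$$
so that $b_2=3$, $b_3=11/3$, $b_4=17/4$, and $b_k<k$ for $k\ge5$.

**Theorem 1.2.** *Let $k\ge2$ and $\alpha,\gamma>0$. There is $C>0$ such that if*
$$p\ge\max\{n^{-1/k+\gamma},\ n^{-1/b_k}\log^Cn\},$$
*then w.h.p. the following holds. Let $G$ be a spanning subgraph of $G_{n,p}$ with minimum degree at least $(\frac{k}{k+1}+\alpha)np$, in which every vertex lies in at least $\alpha n^kp^{\binom{k+1}2}$ copies of $K_{k+1}$. Then $G$ contains a spanning $k$-cycle.*

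**Corollary 1.3.** *For $p$ as in Theorem 1.2, w.h.p. every spanning subgraph of $G_{n,p}$ in which each vertex keeps at least a $\big((\frac k{k+1})^k+\alpha\big)$-fraction of its copies of $K_{k+1}$ contains a spanning $k$-cycle.*

The constants $\frac k{k+1}$ and $(\frac k{k+1})^k$ are optimal: delete all edges inside a fixed set of $\lfloor n/(k+1)\rfloor+1$ vertices. For $p\le n^{-1/k}$ the expected number of spanning $k$-cycles in $G_{n,p}$ tends to zero, so the exponent is optimal for $k\ge5$. For smaller $k$ there is a different obstruction.

**Theorem 1.4.** *Let $k\in\{2,3,4\}$ and $n^{-1/k}\log n\le p\le n^{-1/b_k}\log^{-2}n$. Then w.h.p. $G_{n,p}$ has a spanning subgraph with no spanning $k$-cycle in which every vertex keeps a $(1-o(1))$-fraction of its edges and of its copies of $K_{k+1}$.*

The adversary leaves the cliques at one vertex almost intact, but cuts the $k$-paths leading away from it. For $k=2$ this contradicts the statement of [11] in the range between $n^{-1/2}$ and $n^{-1/3}$, and Corollary 1.3 proves that statement above this range, up to logarithmic factors. Container methods have recently been used to embed linear-sized graphs at the probability given by their 2-density [6]. For spanning $k$-cycles that probability is about $n^{-1/k}$, so Theorem 1.4 shows that it is not always the answer for spanning subgraphs.

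Much of our proof uses no randomness of the host. A graph is *$(p,\beta)$-bijumbled* if $|e(X,Y)-p|X||Y||\le\beta\sqrt{|X||Y|}$ for all vertex sets $X,Y$, where $e(X,Y)$ counts ordered pairs.

**Definition 1.5.** Let $n=D_0\ge D_1\ge\dots\ge D_k\ge\varepsilon^{-1}\log n$. A graph on $n\ge2$ vertices is an *$\varepsilon$-local expander* with degrees $D_1,\dots,D_k$ if, for every clique $\sigma$ with $0\le j<k$ vertices, the graph induced on the common neighbourhood of $\sigma$ is $(D_{j+1}/D_j,\ \varepsilon D_{j+1})$-bijumbled.

**Theorem 1.6.** *For all $k\ge2$ and $\alpha,\eta>0$ there is $\varepsilon>0$ such that the following holds. If $\Gamma$ is an $\varepsilon$-local expander on $n$ vertices, then every spanning subgraph of $\Gamma$ with minimum degree at least $(\frac k{k+1}+\alpha)D_1$ contains a $k$-cycle on at least $(1-\eta)n$ vertices.*

The definition covers regular clique complexes that are two-sided high-dimensional expanders [9] with codegrees at least $\varepsilon^{-1}\log n$. It also covers $G_{n,p}$ for $p\ge C(\log n/n)^{1/k}$ (Lemma 2.2), so Theorem 1.6 recovers the result of [21], apart from its explicit failure probability. A further consequence is the following.

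**Corollary 1.7.** *For all $k\ge2$ and $\alpha,\eta>0$ there is $\varepsilon>0$ such that the following holds. If $p>0$ and $\Gamma$ is a $(p,\varepsilon p^kn)$-bijumbled graph on $n$ vertices, then every spanning subgraph of $\Gamma$ with minimum degree at least $(\frac k{k+1}+\alpha)np$ contains a $k$-cycle on at least $(1-\eta)n$ vertices.*

The bandwidth theorem in bijumbled graphs [1] gives this for $\beta\le\varepsilon p^{3k+1/2}n$. Even without an adversary, the long $k$-paths of [3] require $\beta\le\varepsilon p^{k+1/2}n$. The condition $\beta\le\varepsilon p^kn$ is known to give Turán's theorem [22] and $K_{k+1}$-factors [18]. It is optimal for $k=2$ by Alon's triangle-free graphs [5]. For $k\ge3$ it is the best known condition for finding even one copy of $K_{k+1}$; see [7]. The sparse counting lemma of [8] requires $\beta\le\varepsilon p^{k+1}n$, and we do not use it.

We leave open whether the factor $n^\gamma$ in Theorem 1.2 can be made polylogarithmic for $k\ge5$.

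Section 2 collects counting estimates for random graphs. Section 3 constructs a well-behaved family of cliques in a local expander and combines it with sparse regularity. Section 4 proves a clique expansion lemma and then the theorems above.

## 2 Preliminaries

Fix $k\ge2$ and write $\theta=k/(k+1)$. The host graph is $\Gamma$, on a set $V$ of $n$ vertices, and $G$ is a spanning subgraph of $\Gamma$. We write $N(\sigma)$ and $N_G(\sigma)$ for the common neighbourhoods of $\sigma$ in $\Gamma$ and $G$; both equal $V$ when $\sigma=\emptyset$. Similarly, $d(v,X)$ and $d_G(v,X)$ count the neighbours of $v$ in $X$. We put
$$p=D_1/n,\qquad Q_j=D_0D_1\cdots D_{j-1}.$$
For random and bijumbled graphs, $D_j=p^jn$. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$ and $k$.

For tuples $A,B$, we write $AB$ for the concatenation and $\bar A$ for the reversal. The *ends* of a $k$-path are its first and last $k$ vertices. A sequence $A_0,\dots,A_L$ of disjoint $k$-tuples is a *straight chain* of length $L$ if every $A_iA_{i+1}$ is a $k$-path. It is a *folded chain* if every $A_i\bar A_{i+1}$ is a $k$-path. The concatenation of a straight chain is a $k$-path.

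We use the inequalities of Chernoff, Janson and McDiarmid as in [13].

### 2.1 Subgraph counting in random graphs

In this subsection $\Gamma=G_{n,p}$. Given a graph $F$, a set of roots $T\subseteq V(F)$ and an injection $T\to V$, an *extension* is an injection $V(F)\to V$ that extends it and maps all edges not inside $T$ to edges of $\Gamma$. We start with a standard moment bound.

**Lemma 2.1.** *Fix $F$ and $T$. W.h.p. every injection $T\to V$ has at most*
$$2\sum_{T\subseteq S\subseteq V(F)}(\log n)^{3|S\setminus T|}\,n^{v(F)-|S|}p^{e(F)-e(F[S])}$$
*extensions.*

*Proof.* Let $X$ count the extensions, let $\Sigma$ be the displayed sum, and put $r=\lceil\log^2n\rceil$. Expand $\mathbb EX^r$ as a sum over $r$-tuples of maps, chosen one after another. For each map, let $S$ consist of the roots and the vertices sent into the images of earlier maps. Given $S$, there are at most $(rv(F))^{|S\setminus T|}n^{v(F)-|S|}$ choices, and every edge not inside $S$ is sent to a new pair. Hence $\mathbb EX^r\le\Sigma^r$. Markov's inequality gives $\Pr[X>2\Sigma]\le2^{-r}$, and a union bound finishes the proof. ∎

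**Lemma 2.2.** *For every $\varepsilon>0$ there is $C$ such that if $np^k\ge C\log n$, then w.h.p.:*

1. *every set of $j\le k$ vertices has $(1\pm\varepsilon)D_j$ common neighbours;*
2. *for every set $\sigma$ of $j<k$ vertices, $\Gamma[N(\sigma)]$ is $(p,O_k(\sqrt{D_{j+1}\log n}))$-bijumbled.*

*In particular, $\Gamma$ is an $\varepsilon$-local expander.*

*Proof.* The first part follows from Chernoff's inequality. For the second, condition on $N(\sigma)$, of size at most $2D_j$, and let $\mathbf A$ be the adjacency matrix of the random graph on it. The matrix Bernstein inequality [24] gives
$$\Pr[\|\mathbf A-\mathbb E\mathbf A\|\ge s]\le2n\exp\big(-s^2/(4D_{j+1}+s)\big).$$
Take $s$ to be a large multiple of $\sqrt{D_{j+1}\log n}$ and apply a union bound over $\sigma$. The matrix $\mathbb E\mathbf A$ differs from the constant matrix with entries $p$ by a matrix of norm $p$, so bijumbledness follows. ∎

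**Lemma 2.3.** *Let $np^k\ge n^\gamma$ and $L_0=\lceil2k/\gamma\rceil+1$. W.h.p. any two $k$-tuples are the first and last terms of at most $3D_k^{kL_0}/Q_k$ straight chains of length $L_0$. The same holds for folded chains.*

*Proof.* Apply Lemma 2.1 to the graph $F$ of the chain, rooted at its first and last terms. The summand with $S=T$ is $D_k^{kL_0}/Q_k$. Consider another $S$, and put $s=|S\setminus T|$ and $e'=e(F[S])-e(F[T])$.

Starting from either end, the vertices of $F$ can be listed term by term so that each vertex after the starting term has $k$ earlier neighbours. If $S$ misses an entire term of the chain, we list from both ends and get $e'\le ks$. Otherwise $s\ge2k/\gamma$ and $e'\le ks+k^2$. In both cases $n^sp^{e'}\ge n^{\gamma s/2}$, so the summand is negligible. ∎

The next lemma says that a well-spread family of $(k-1)$-sets cannot consist entirely of sets that are atypical for $X$. Both the family and $X$ may depend on $\Gamma$.

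**Lemma 2.4.** *Let $\alpha>0$ and $np^k\ge\log^4n$. W.h.p. the following holds for every $X\subseteq V$ with $|X|\le2pn$. If $\sigma$ is a random $(k-1)$-subset of $V$ with $\Pr[\tau\subseteq\sigma]\le p^{|\tau|}\log^{-4}n$ for all nonempty $\tau$, then some value of $\sigma$ satisfies*
$$|N(\sigma)\cap X|\ge p^{k-1}|X|-\alpha D_k.$$

*Proof.* Put $t=\lceil p^{1-k}\log^4n\rceil$. Call a sequence $\sigma_1,\dots,\sigma_t$ of $(k-1)$-sets *sparse* if every nonempty $\tau$ lies in at most $p^{|\tau|+1-k}\log^2n$ of its terms. By Chernoff's inequality, $t$ independent samples of $\sigma$ form a sparse sequence with positive probability. So it suffices to prove that w.h.p.
$$\sum_{a\le t}|N(\sigma_a)\cap X|\ge t\,(p^{k-1}|X|-\alpha D_k)\tag{1}$$
for all $X$ and all sparse sequences.

Fix $X$ and the sequence. The left side counts stars with centre $z\in X$ and leaf set $\sigma_a$. Its mean is at least $tp^{k-1}(|X|-k)$ and at most $2tD_k$.

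Condition on the presence of one star $(z,\sigma_a)$. A star sharing an edge with it either has centre $z$, or has its centre in $\sigma_a$ and $z$ as a leaf. By sparseness, the expected number of such stars is at most $(2^k+k)\log^2n$. Janson's inequality therefore shows that (1) fails with probability $\exp(-\Omega(tD_k/\log^2n))$.

There are $\exp(O((pn+t)\log n))$ choices of $X$ and the sequence. Since $tD_k\ge pn\log^4n$ and $D_k\ge\log^4n$, a union bound applies. ∎

## 3 Clean complexes and sparse regularity

In this section $\Gamma$ is an $\varepsilon$-local expander and $\alpha>0$ is small.

**Lemma 3.1.** *Let $\sigma$ be a clique with $j<k$ vertices, let $Y\subseteq N(\sigma)$, and let $\delta>0$. At most $2\varepsilon^2|Y|/\delta^2$ vertices $v\in N(\sigma)$ satisfy*
$$\left|\frac{d(v,Y)}{D_{j+1}}-\frac{|Y|}{D_j}\right|\ge\delta.$$

*Proof.* The set $X$ of vertices deviating in a given direction satisfies $\delta D_{j+1}|X|\le\varepsilon D_{j+1}\sqrt{|X||Y|}$. ∎

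### 3.1 Typical cliques

A *complex* $\mathcal K$ is a nonempty family of cliques of $\Gamma$, each with at most $k+1$ vertices, that is closed under taking subsets. Its members are *faces*. A face that is a clique of $G$ is a *$G$-face*.

**Definition 3.2.** Let $\mathcal X$ be a family of subsets of $V$ with $V\in\mathcal X$. A complex is *$\xi$-clean* for $\mathcal X$ if every face $\sigma$ with $j\le k$ vertices satisfies the following.

- **(C1)** For all $\tau\subseteq\sigma$ and $X\in\mathcal X$,
$$\left|\frac{|N(\sigma)\cap N_G(\tau)\cap X|}{D_j}-\frac{|N_G(\tau)\cap X|}{D_{|\tau|}}\right|\le\xi.$$
- **(C2)** The clique $\sigma+w$ is a face for all but at most $\xi D_j$ vertices $w\in N(\sigma)$.

In particular, $|N(\sigma)|=(1\pm\xi)D_j$. The intersection of two $\xi$-clean complexes is $2\xi$-clean for the union of their families.

**Lemma 3.3.** *Let $\varepsilon\ll\xi$, let $|\mathcal X|\le k+10$, and let $B$ be a set of at most $\varepsilon n$ vertices. There is a $\xi$-clean complex for $\mathcal X$ with no vertex in $B$.*

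*Proof.* Put $\delta=\xi/(2^k(k+1))$. We mark cliques of size at most $k$, starting with the vertices of $B$. A clique is *alive* if it contains no marked clique. Let $M(\tau)$ be the current set of vertices $w$ for which $\tau+w$ is marked. An alive clique $\sigma$ of size $j\le k$ is *fine* if:

- (a) it satisfies (C1) with $j\delta$ in place of $\xi$;
- (b) $|N(\sigma)\cap M(\tau)|\le(j+1)\delta D_j$ for all $\tau\subseteq\sigma$.

While there is a nonempty alive clique that is not fine, but all of whose proper subsets are fine, we mark one. Let $m_jQ_j$ be the number of $j$-cliques marked in this way, and put $m_{k+1}=0$.

Suppose first that $\sigma$ is marked because (a) or (b) fails for some $\tau\ne\sigma$. Choose $v\in\sigma\setminus\tau$ and put $\sigma'=\sigma-v$. All subsets of $\sigma'$ satisfy (a), so there are at most $2^jQ_{j-1}$ possibilities for $\sigma'$. Fix $\sigma'$ and $\tau$.

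- If (a) fails for $X$, then $v$ deviates by at least $\delta$, in the sense of Lemma 3.1, for the set $Y=N(\sigma')\cap N_G(\tau)\cap X$.
- If (b) fails, take $Y=N(\sigma')\cap M(\tau)$ at the last moment at which this happens for the pair $(\sigma',\tau)$. Then $|Y|\le j\delta D_{j-1}$, since $\sigma'$ is fine at that moment. As $M(\tau)$ only grows, every $v$ in question has $d(v,Y)>(j+1)\delta D_j$.

In both cases Lemma 3.1 leaves $O_\delta(\varepsilon^2)D_{j-1}$ choices for $v$. These reasons therefore account for $O_\delta(\varepsilon^2)Q_j$ marks.

The only other reason is that (b) fails for $\tau=\sigma$. Then $\sigma$ lies in more than $\delta D_j$ marked $(j+1)$-cliques. Consequently,
$$m_j\le O_\delta(\varepsilon^2)+(j+1)m_{j+1}/\delta.$$
It follows that at most $(\varepsilon+O_\delta(\varepsilon^2))n\le\delta n$ vertices are marked, so the empty clique is always fine. When the process stops, every alive clique of size at most $k$ is therefore fine.

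Take the complex of alive cliques of size at most $k+1$. Property (C1) follows from (a). If $\sigma$ is alive and $\sigma+w$ is not, then $w\in M(\tau)$ for some $\tau\subseteq\sigma$, so (C2) follows from (b). ∎

For a $G$-face $\sigma$ of a $\xi$-clean complex and $X\in\mathcal X$, let $L_X(\sigma)$ be the set of $w\in X\setminus\sigma$ for which $\sigma+w$ is a $G$-face. Put $\lambda_X(\sigma)=|L_X(\sigma)|/D_{|\sigma|}$. Then $\lambda_X(\emptyset)\ge|X|/n-\xi$. Moreover, for every $G$-face $\sigma+v$ of size at most $k$,
$$\lambda_X(\sigma+v)\ge\lambda_X(\sigma)-\left(\frac{|X|}n-\frac{d_G(v,X)}{D_1}\right)-4\xi.\tag{2}$$
To see this, put $Y=N(\sigma+v)\cap X$ and measure all sizes in units of $D_{|\sigma|+1}$. By (C1) with $\tau=\sigma$, the set $Y\cap N_G(\sigma)$ has size at least $\lambda_X(\sigma)-\xi$. By (C1) with $\tau=\emptyset$ and $\tau=\{v\}$, the size of $Y\setminus N_G(v)$ is at most the bracket in (2) plus $2\xi$. Finally, (C2) costs at most $\xi$.

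A set $R\in\mathcal X$ is a *$\rho$-reservoir* for the complex if $|R|\ge\rho n$ and every vertex $v$ of the complex has $d_G(v,R)\ge(\theta+\alpha)p|R|$. If $\xi\ll\alpha,\rho$, then iterating (2) gives
$$\lambda_R(\sigma)\ge\Big(1-\frac{|\sigma|}{k+1}\Big)\frac{|R|}n\ge\frac\rho{k+1}\qquad(1\le|\sigma|\le k).\tag{3}$$

Call a set $Y$ *rich* if $d_G(v,Y)\ge(\theta+3\alpha)p|Y|$ for every $v\in V$. Rich sets remain reservoirs when a small part is removed.

**Corollary 3.4.** *Let $\varepsilon\ll\xi,\alpha,\rho$. Let $Y_1,\dots,Y_r$, with $r\le7$, be rich sets of size at least $2\rho n$, and let $Y_i'\subseteq Y_i$ satisfy $|Y_i\setminus Y_i'|\le\alpha|Y_i|/2$. Then all but $\varepsilon n$ vertices have $d_G(v,Y_i')\ge(\theta+2\alpha)p|Y_i'|$ for every $i$. There is a $\xi$-clean complex for which all the $Y_i'$ are reservoirs, and whose family contains any $k+1$ further prescribed sets.*

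*Proof.* By Lemma 3.1, only $O(\varepsilon^2n/(\alpha\rho)^2)$ vertices have more than $\alpha p|Y_i|$ neighbours in $Y_i\setminus Y_i'$ for some $i$. Apply Lemma 3.3 with these vertices as $B$. ∎

### 3.2 Covering by long paths

A pair of disjoint sets $(X,Y)$ is *$(\nu,p)$-regular* if the density between any subsets of sizes at least $\nu|X|$ and $\nu|Y|$ differs from the density of the pair by at most $\nu p$.

**Theorem 3.5** (Kohayakawa and Rödl; see [14]). *For every $\nu>0$ there are $T$ and $\zeta>0$ with the following property. Suppose a graph on $m\ge T$ vertices has $e(X,Y)\le2p|X||Y|$ for all disjoint sets of size at least $\zeta m$. Then it has a partition $V_0,V_1,\dots,V_t$ with $1/\nu\le t\le T$, $|V_0|\le\nu m$ and $|V_1|=\dots=|V_t|$, in which all but $\nu t^2$ pairs are $(\nu,p)$-regular.*

Inequality (2) will take the place of a counting lemma. Greedy clique building of this kind goes back to [22], and the use of fractional tilings to [16]. We state the result as a procedure, because the complex will change from one path to the next.

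**Lemma 3.6.** *Let $\varepsilon\ll\xi\ll\alpha,\eta$ and $h=\lceil\sqrt\varepsilon D_k\rceil$. Let $|W|\ge n/2$, and suppose all but $\varepsilon n$ vertices satisfy $d_G(v,W)\ge(\theta+2\alpha)p|W|$. We can cover all but $\eta n$ vertices of $W$ by disjoint $k$-paths of $G[W]$, each with $(k+1)h$ vertices, in rounds of the following form.*

*We name $k+1$ sets and are given an arbitrary $\xi$-clean complex whose family contains them. We then choose the next path so that both of its ends are faces.*

*Proof.* Choose $\nu\ll\alpha,\eta$, and apply Theorem 3.5 to $G[W]$. We may assume $\xi\ll1/T$. For a regular pair, let $d_{ij}$ be the smaller of $1$ and its density divided by $p$. Put $d_{ij}=0$ for irregular pairs and for $i=j$.

Discard the at most $2\sqrt\nu t$ classes that lie in more than $\sqrt\nu t$ irregular pairs, and label the others by $[s]$. Since $e_G(V_i,Y)\le p|V_i||Y|+\varepsilon pn^2$ for every $Y$, the degree assumption gives
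$$\sum_{j\in[s]}d_{ij}\ge(\theta+\alpha)s\qquad(i\in[s]).$$

Call $(i_0,\dots,i_k)$ *admissible* if $\sum_{a<b}(1-d_{i_ai_b})\le1-\alpha$ for every $b\le k$. Its entries are then distinct. Given $i_0,\dots,i_{b-1}$, Markov's inequality shows that the number of choices of $i_b$ violating this condition is at most
$$\frac{bs\,(1/(k+1)-\alpha)}{1-\alpha}\le\frac{bs}{k+1}.$$
Let $y_1,\dots,y_s$ be any real numbers, relabelled in increasing order. We can choose an admissible tuple with $i_b\le\lfloor bs/(k+1)\rfloor+1$ for every $b$. It satisfies $\sum_by_{i_b}\le\frac{k+1}s\sum_iy_i$. By Farkas' lemma, there are weights $w_e\ge0$ on the admissible tuples with total weight $1$ at each index.

We devote $\lfloor(1-\eta/4)w_e|V_1|/h\rfloor$ rounds to each admissible tuple $e$. In each such round we take $h$ vertices from each class of $e$. Every class then always has at least $\eta|V_1|/4$ unused vertices, and in the end at most $\eta n$ vertices of $W$ are uncovered.

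Consider a round devoted to $(i_0,\dots,i_k)$. For $a=k,k-1,\dots,0$, let $X_a$ consist of the unused vertices $v\in V_{i_a}$ with $d_G(v,X_b)\ge(d_{i_ai_b}-\nu)p|X_b|$ for all $b>a$. Regularity gives $|X_a|\ge\eta|V_1|/8$. These are the sets we name.

By (2), every $G$-face $\sigma$ with one vertex in each of $X_0,\dots,X_{b-1}$ satisfies
$$\lambda_{X_b}(\sigma)\ge(\alpha-k\nu)|X_b|/n-(4k+1)\xi\ge c,$$
where $c>0$ does not depend on $\xi$ or $\varepsilon$. Thus at least $c^{k+1}Q_{k+1}$ of the $G$-faces are transversals of $X_0,\dots,X_k$.

Whenever a $k$-set lies in at least one but fewer than $h$ of these transversals, delete all transversals containing it. There are at most $2^kQ_k$ faces of size $k$, so we delete at most $2^kQ_kh<c^{k+1}Q_{k+1}$ transversals. Among the remaining ones, we greedily build a $k$-path that visits the sets $X_a$ cyclically, $h$ times each. ∎

## 4 Proof of the main theorems

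As in [21], we show that sets of $k$-cliques expand along $k$-paths, and use this to join long paths obtained from a regular partition. Here the expansion follows from a local-to-global argument of the kind familiar from high-dimensional expanders [9]. It also applies to folded chains, which lets us build absorbers.

For Theorem 1.2 we must in addition reach every vertex, including those outside the clean complex. This is done in Section 4.3, and it is the only place where $b_k$ is needed.

Throughout Sections 4.1–4.5 we decrease $\alpha$ and assume that $G$ has minimum degree at least $(\theta+4\alpha)D_1$.

### 4.1 Clique expansion lemma

**Lemma 4.1.** *Let $\varepsilon\ll\xi\ll\alpha,\rho$, and let $\Gamma$ be an $\varepsilon$-local expander. There is an even integer $L\le C(k,\alpha,\rho)\log n$ with the following property.*

*Let $\mathcal K$ and $\mathcal K'$ be $\xi$-clean complexes with disjoint $\rho$-reservoirs $R$ and $R'$, respectively. Let $A$ and $B$ be disjoint ordered $G$-faces of size $k$ in $\mathcal K$ and $\mathcal K'$, and let $F$ be a set of at most $\sqrt\varepsilon D_k/2$ vertices. Then $G$ contains both a straight and a folded chain of length $2L+1$ from $A$ to $B$. Their other terms lie in $(R\cup R')\setminus F$ and are faces of $\mathcal K$ or $\mathcal K'$.*

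*If $\Gamma$ also satisfies the conclusion of Lemma 2.3, then $L$ can be chosen to depend only on $k,\alpha,\rho,\gamma$.*

We first prove two lemmas about $\mathcal K$ and $R$. Constants denoted by $c$ and $C$ do not depend on $\xi$ or $\varepsilon$.

Let $\Omega_j$ be the set of ordered $G$-faces of size $j$ inside $R$. For $j\le k$ and $f,g\colon\Omega_j\to\{0,1\}$, put
$$\|f-g\|=\frac{|\{f\ne g\}|}{Q_j},\qquad\partial(f,g)=\frac{|\{(x_0,\dots,x_j)\in\Omega_{j+1}:f(x_0,\dots,x_{j-1})\ne g(x_1,\dots,x_j)\}|}{Q_{j+1}}.$$

**Lemma 4.2.** *For $j\le k$ and $f_0,\dots,f_j\colon\Omega_j\to\{0,1\}$, there is a constant function $b\in\{0,1\}$ with*
$$\|f_0-b\|\le C\sum_{i<j}\partial(f_i,f_{i+1}).$$

*Proof.* We use induction on $j$. The case $j=0$ is trivial, so let $j\ge1$.

Fix $\sigma\in\Omega_{j-1}$, and put $\lambda=\lambda_R(\sigma)$ and $r=|R|/n$. Then $\lambda\ge2r/(k+1)$, by (3) or by the bound on $\lambda_R(\emptyset)$. Consider the graph on $L_R(\sigma)$ in which $xy$ is an edge when $\sigma+x+y$ is a $G$-face. By (2), its minimum degree is at least
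$$\Big(\lambda-\frac r{k+1}+\alpha r-4\xi\Big)D_j\ge\Big(\frac\lambda2+\frac{\alpha\rho}2\Big)D_j.$$

Let $S,T\subseteq L_R(\sigma)$ with $s=|S|+|T|\le|L_R(\sigma)|$. Bijumbledness of $\Gamma[N(\sigma)]$ gives $e(S,T)\le(\lambda/4+\varepsilon/2)sD_j$. The number of ordered edges $(x,y)$ with $1_S(x)\ne1_T(y)$ equals the sum of the degrees over $S$ and over $T$, minus $2e(S,T)$. It is therefore at least $\alpha\rho sD_j/4$. If $s>|L_R(\sigma)|$, the same argument applies to the complements of $S$ and $T$.

Apply this with $S=\{x:f_i(x,\sigma)=1\}$ and $T=\{y:f_{i+1}(\sigma,y)=1\}$, and sum over $\sigma$. We obtain functions $h_i\colon\Omega_{j-1}\to\{0,1\}$, for $i<j$, such that
$$f_i(x_1,\dots,x_j)=h_i(x_2,\dots,x_j)\quad\text{and}\quad f_{i+1}(x_1,\dots,x_j)=h_i(x_1,\dots,x_{j-1})$$
for all but $C\,\partial(f_i,f_{i+1})Q_j$ elements of $\Omega_j$. Comparing the two descriptions of $f_{i+1}$ gives
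$$\partial(h_i,h_{i+1})\le C\,\partial(f_i,f_{i+1})+C\,\partial(f_{i+1},f_{i+2}).$$
Now apply the induction hypothesis to $h_0,\dots,h_{j-1}$, and use $\|f_0-b\|\le C\,\partial(f_0,f_1)+2\|h_0-b\|$. ∎

For $\mathcal A\subseteq\Omega_k$, put
$$\mu(\mathcal A)=\frac1{Q_{k+1}}\sum_{A\in\mathcal A}|L_R(A)|.$$
Thus $\mu(\mathcal A)Q_{k+1}$ counts the elements of $\Omega_{k+1}$ that begin with a member of $\mathcal A$, and equally those that end with one. The measure $\mu$ is invariant under reversing tuples, and $\mu(\Omega_k)\le2^{k+1}$. By (3),
$$\frac\rho{k+1}\cdot\frac{|\mathcal A|}{Q_k}\le\mu(\mathcal A)\le\frac{2|\mathcal A|}{Q_k}.$$

**Lemma 4.3.** *Let $\varepsilon\ll\delta$. There is $c=c(k,\alpha,\rho,\delta)>0$ with the following property. Give each $A\in\mathcal A\subseteq\Omega_k$ a set $F_A$ of at most $\sqrt\varepsilon D_k$ vertices. Let $\mathcal A^+$ consist of the $B\in\Omega_k$ such that, for some $A\in\mathcal A$, the tuple $B$ avoids $F_A$ and $AB$ is a $k$-path in $G$. Then*
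$$\mu(\mathcal A^+)\ge\min\{(1+c)\mu(\mathcal A),\ \mu(\Omega_k)-\delta\}.$$

*Proof.* Consider $k$-paths $Ay_1\dots y_i$ with $A\in\mathcal A$ and $y_1,\dots,y_i\notin F_A$, in which any $k+1$ consecutive vertices form an element of $\Omega_{k+1}$. Let $\mathcal A_i$ be the set of their final $k$-tuples, with indicator function $f_i$ and measure $\mu_i$. Then $\mathcal A_0=\mathcal A$ and $\mathcal A_k\subseteq\mathcal A^+$.

Fix one such path for each member of $\mathcal A_i$. At most $\sqrt\varepsilon D_k+2k$ vertices are forbidden as its next vertex. By (3), this is at most a fraction $\varphi=O(\sqrt\varepsilon)$ of the available ones. Consequently,
$$\mu_{i+1}\ge(1-\varphi)\mu_i,\qquad\partial(f_i,f_{i+1})\le\mu_{i+1}-\mu_i+2\varphi\mu_i.$$
In particular, $\mu_i\le2\mu_k$ for all $i\le k$. Summing over $i$ and applying Lemma 4.2, we get
$$(1+4k\varphi)\mu_k\ge\mu_0+c'\min\{\mu_0,\ \mu(\Omega_k)-\mu_0\}$$
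with $c'=c'(k,\alpha,\rho)>0$.

If $\mu(\Omega_k)-\mu_0\ge\delta/2$, the minimum is at least $\delta\mu_0/2^{k+2}$, and so $\mu_k\ge(1+c)\mu_0$. Otherwise $\mu_k\ge\mu(\Omega_k)-\delta$. ∎

*Proof of Lemma 4.1.* Choose $\delta\ll\rho$ and fix the type of chain. Let $\mathcal A_i$ be the set of last terms of chains of length $i$ that start at $A$ and whose other terms lie in $\Omega_k$ and avoid $F\cup B$. By (3), $\mathcal A_1$ is nonempty, so $\mu(\mathcal A_1)\ge n^{-k-1}$.

For each member of $\mathcal A_i$, fix one chain ending at it, and forbid the vertices of this chain together with $F\cup B$. As long as $i\le C\log n$, the forbidden set has at most $\sqrt\varepsilon D_k$ vertices. The set $\mathcal A_{i+1}$ contains $\mathcal A_i^+$ in the straight case, and its reversal in the folded case. Lemma 4.3 therefore gives an even $L\le C\log n$ with $\mu(\mathcal A_L)\ge\mu(\Omega_k)-\delta$.

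Suppose the conclusion of Lemma 2.3 holds. By (3), there are at least $(\rho D_k/(2k+2))^{kL_0}$ chains of length $L_0$ of the kind just considered. Each tuple ends at most $3D_k^{kL_0}/Q_k$ of them. Hence $\mu(\mathcal A_{L_0})$ is bounded below by a constant, and a constant $L$ suffices.

Repeat the argument in $\mathcal K'$ and $R'$, avoiding $F\cup A$. Start from $\bar B$ in the straight case and from $B$ in the folded case. Call the resulting set $\mathcal B_L$.

Both $R$ and $R'$ are reservoirs for the $2\xi$-clean complex $\mathcal K\cap\mathcal K'$. By (3), there are at least $c_0Q_kD_k^k$ paths $A'\bar B'$ with $A'\subseteq R$ and $B'\subseteq R'$ in which any $k+1$ consecutive vertices form a $G$-face of this complex. Here $c_0=c_0(k,\rho)>0$.

A given tuple plays the role of $A'$, or of $B'$, in at most $(2D_k)^k$ of these paths. At most $(k+1)\delta Q_k/\rho$ candidates for $A'$ lie outside $\mathcal A_L$, and the same bound holds for $B'$ and $\mathcal B_L$. So one of the paths has $A'\in\mathcal A_L$ and $B'\in\mathcal B_L$. It joins the two chains into a chain of the required type. ∎

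### 4.2 Proof of Theorem 1.6

Assume $\eta<1$, put $\rho=\eta/20$, and choose $\varepsilon\ll\xi\ll\alpha,\rho$. Place each vertex independently in one of $R_0,R_1,R_2$, with probability $3\rho$ each, and otherwise in $W$. Since $D_1\ge\varepsilon^{-1}\log n$, Chernoff's inequality gives an outcome in which all four sets are rich, $|R_i|\ge2\rho n$, and $|W|\ge(1-\eta/2)n$.

We build a $k$-path by the following *linking procedure*. In round $i$ we do three things.

1. Using Corollary 3.4, choose a $\xi$-clean complex $\mathcal K_i$ for which the currently unused parts of $R_0,R_1,R_2$ are reservoirs.
2. Choose a $k$-path $P_i$ on unused vertices, called a *piece*, whose ends are faces of $\mathcal K_i$.
3. If $i>1$, join the last end of $P_{i-1}$ to the first end of $P_i$ by a straight chain from Lemma 4.1. For the former we use $\mathcal K_{i-1}$ and its reservoir in $R_1$. For the latter we use $\mathcal K_i$ and its reservoir in $R_2$.

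In step 3 we forbid the $O(\log n)$ vertices of these reservoirs that have been used since the start of round $i-1$. After the final round we close the cycle in the same way. For the first end of $P_1$ we use $\mathcal K_1$ and the untouched set $R_0$. For the last end we use its complex and its reservoir in $R_1$.

Take the pieces from Lemma 3.6, applied to $W$ with $\eta/2$ in place of $\eta$. The sets it names are included in the family of $\mathcal K_i$. There are at most $n/h\le\sqrt\varepsilon\,n/\log n$ rounds, so the connections use $O(\sqrt\varepsilon)n$ vertices in total. Thus Corollary 3.4 applies in every round, and the resulting $k$-cycle has at least $(1-\eta)n$ vertices. ∎

*Proof of Corollary 1.7.* Take $D_j=p^jn$. Induced subgraphs of $\Gamma$ are $(p,\varepsilon D_k)$-bijumbled, so we only need to show that $D_k/\log n$ is large when $\varepsilon$ is small.

Applying bijumbledness with $X=Y=\{v\}$ gives $n\ge1/\varepsilon$. This settles the case $p>1/2$. If $p\le1/2$, take $X=\{v\}$ and $Y=N(v)$, where $|Y|\ge pn/2$. We obtain $\varepsilon p^kn\ge\sqrt{pn/8}$, so $p^{2k-1}n\ge1$. It follows that $D_k\ge n^{1/3}$. ∎

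### 4.3 Paths through a prescribed vertex

Let $\Gamma=G_{n,p}$ and $G$ be as in Theorem 1.2. We assume that the conclusions of Section 2.1 hold, with Lemma 2.1 applied to the finitely many rooted graphs that occur below.

Put $\ell=k(L_0+1)$, and take the exponent of the logarithm in Theorem 1.2 to be $3\ell+6$. With $b=\max\{k,b_k\}\ge3$, we then have
$$np^b\ge\omega:=\log^{3\ell+6}n.$$

Consider the $k$-path on $0,1,2,\dots$, rooted at $0$. For a finite set $S$ of positive integers, put
$$\Phi(S)=n^{|S|}p^{e(S\cup\{0\})},$$
where $e(\cdot)$ counts the edges of this $k$-path inside a set. In this notation, the summands in Lemma 2.1 for the path on $0,\dots,j$ are $\Phi([j])/\Phi(S)$, times the logarithmic factor.

Listing a nonempty $S$ in increasing order shows that $\Phi(S)\ge pn$. We also use the fact that $s\ge k$ vertices of a $k$-path span at most $ks-\binom{k+1}2$ edges.

**Lemma 4.4.** *If $j>k$, $j-k\le i<j$ and $\{i,j\}\subsetneq S\subseteq[j]$, then $\Phi(S)\ge\omega\,\Phi(\{i,j\})$.*

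*Proof.* Put $s=|S|$. The number of edges inside $S\cup\{0\}$ but not inside $\{0,i,j\}$ is at most $e'=\min\{k,s-2\}+e(S)-1$.

If $s\le k+1$, then
$$e'\le(s-2)\Big(1+\frac{s+1}2\Big)\le(s-2)\frac{k+4}2\le(s-2)b_k.$$
If $s\ge k+2$, then
$$e'\le k-1+ks-\binom{k+1}2=kb_k+k(s-k-2)\le(s-2)b.$$
In either case $\Phi(S)/\Phi(\{i,j\})\ge(np^b)^{s-2}\ge\omega$. ∎

A *$u$-bridge* is a $k$-path $x_{-\ell}\dots x_\ell$ with $x_0=u$. Put $M=\Phi([\ell])D_k^\ell$.

**Lemma 4.5.** *There are constants $c_1,C_1>0$, depending only on $k,\alpha,\gamma$, such that the following holds for every vertex $u$.*

1. *The graph $G$ contains at least $c_1M$ $u$-bridges.*
2. *A vertex $z\ne u$ lies on at most $C_1M/(pn)$ $u$-bridges of $\Gamma$ if $z\in N(u)$, and on at most $C_1M/n$ otherwise.*
3. *Every ordered $k$-clique is an end of at most $C_1M/Q_k$ $u$-bridges of $\Gamma$.*

*Proof.* A $k$-path in $\Gamma$ with at least $k$ vertices extends at either end in at most $2D_k$ ways. For part 3, choose $(x_1,\dots,x_k)$, apply Lemma 2.3, and extend to the left.

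For part 2, suppose by symmetry that $z=x_i$ with $i>0$. If $i\le k$, then $z\in N(u)$. We complete the clique $x_0\dots x_k$ and extend in both directions, which gives $O(M/(pn))$ choices.

Now let $i>k$ and $\{i\}\subsetneq S\subseteq[i]$. If $S$ contains a neighbour of $i$, then Lemma 4.4 gives $\Phi(S)\ge p^2n^2$. Otherwise $\Phi(S)=n\Phi(S-i)\ge pn^2$. Both bounds are at least $n^{4/3}$, whereas $\Phi(\{i\})=n$. By Lemma 2.1, there are at most $3\Phi([i])/n$ choices for $x_1,\dots,x_{i-1}$. Extending in both directions proves part 2.

For part 1, call a $k$-path in $\Gamma$ *blocked* if its last $k$ vertices have fewer than $D_k/(k+1)$ common neighbours in $G$.

*Claim. For $k<j\le\ell$, at most $k\Phi([j-1])/\log n$ of the $k$-paths $x_0\dots x_{j-1}$ with $x_0=u$ are blocked.*

Let $\sigma$ be the set of the last $k$ vertices of a blocked path. Some $v\in\sigma$ satisfies
$$|N(\sigma-v)\cap N_G(v)|<(\theta+\alpha)D_k.\tag{4}$$
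Indeed, otherwise each $v\in\sigma$ is nonadjacent in $G$ to at most $(1/(k+1)-\alpha/2)D_k$ vertices of $N(\sigma)$, and the path is not blocked.

Suppose the claim fails. Then there is $i\in[j-k,j-1]$ such that (4) holds with $v=x_i$ for more than $\Phi([j-1])/\log n$ paths. The vertex $x_i$ takes at most $2\Phi(\{i\})$ values. Fix its most frequent value $v$, and choose one of the corresponding paths uniformly at random.

By Lemma 2.1, every nonempty set $\tau$ satisfies
$$\Pr[\tau\subseteq\sigma-v]\le O(\log^{3\ell+1}n)\,\frac{\Phi(\{i\})}{\min_S\Phi(S)}.$$
Here $S\subseteq[j-1]$ ranges over the sets that contain $i$ and at least $|\tau|$ other elements of $[j-k,j-1]$. For such a set, Lemma 4.4 gives
$$\Phi(S)\,np^{|\tau|+1}\ge\Phi(S+j)\ge\omega\,\Phi(\{i,j\})=\omega\,\Phi(\{i\})\,pn.$$
Thus $\Pr[\tau\subseteq\sigma-v]\le p^{|\tau|}\log^{-4}n$. Lemma 2.4, applied with $X=N_G(v)$, now contradicts (4). This proves the claim.

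By assumption, $N_G(u)$ contains at least $\alpha Q_{k+1}/n$ cliques of $G$ of size $k$. It contains at most $2^kQ_k/n$ cliques of size $k-1$. Repeatedly delete all $k$-cliques through a $(k-1)$-set that lies in fewer than $2^{-k-1}\alpha D_k$ of them. At least half of the $k$-cliques remain.

Starting from any remaining clique and extending greedily $k$ times, we find $\Omega(\Phi([k])D_k^k)$ sequences of $2k$ distinct vertices of $N_G(u)$ in which any $k$ consecutive vertices form a clique of $G$. Inserting $u$ in the middle turns each of them into a $k$-path $x_{-k}\dots x_k$ of $G$.

We extend these paths one vertex at a time. Suppose $G$ has $\Omega(\Phi([a'])D_k^a)$ paths $x_{-a}\dots x_{a'}$ with $x_0=u$, where $k\le a\le\ell$ and $k\le a'<\ell$. By the claim, only $o(\Phi([a'])D_k^a)$ of them have a blocked right half. Each of the others extends to the right in $\Omega(D_k)$ ways. The same argument applies on the left, and after $2(\ell-k)$ steps we have $\Omega(M)$ bridges. ∎

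### 4.4 Absorbers

The following gadget is a version of those in [4, 19].

**Lemma 4.6.** *There is $C_0=C_0(k,\alpha,\gamma)$ with the following property. Let $\mathcal K$ be a $\xi$-clean complex with disjoint $\frac15$-reservoirs $Y$ and $Y'$, where $\varepsilon\ll\xi\ll\alpha$. Let $x\notin Y\cup Y'$ be a vertex of $\mathcal K$. Then $G$ contains two $k$-paths with the same ordered ends, both of which are faces. Their vertex sets are $Z$ and $Z+x$, where $Z\subseteq Y\cup Y'$ and $|Z|\le C_0$.*

*Proof.* Let $L$ be the constant from Lemma 4.1 and put $m=L+1$, which is odd. By (3), there are ordered $G$-faces $A_0,A_{2m-1}\subseteq Y$ such that $A_0\,x\,\bar A_{2m-1}$ is a $k$-path. Join them by a folded chain $A_0,\dots,A_{2m-1}$. We read indices modulo $2m$.

For $1\le i<m$, Lemma 4.1 gives a $k$-path $P_i$ that starts with $\bar A_i$ and ends with $A_{i+m}$. We choose these paths one at a time, forbidding all vertices used so far. Put $P_{i+m}=\bar P_i$. This path starts with $\bar A_{i+m}$ and ends with $A_i$.

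Let $s_j=1+(j-1)(m+1)$. Then $s_j\equiv j\pmod m$, and $s_m=m^2\equiv m\pmod{2m}$. Consider
$$A_0\,P_{s_1}\cdots P_{s_{m-1}}\,\bar A_m\qquad\text{and}\qquad A_0\,x\,P_{-s_1}\cdots P_{-s_{m-1}}\,\bar A_m.$$
Each sequence uses every $P_i$ with $1\le i<m$ exactly once, in one of its two directions. Every junction is either $A_0x\bar A_{2m-1}$ or has the form $A_i\bar A_{i\pm1}$ for consecutive terms of the folded chain. So both sequences are $k$-paths. ∎

We call the path on $Z$ an *absorber* for $x$.

### 4.5 Proof of Theorem 1.2

Choose constants
$$\varepsilon\ll\xi\ll\eta\ll\kappa\ll\rho\ll\alpha,\gamma.$$
Place each vertex independently in one of $R_0,R_1,R_2,R_3$, with probability $3\rho$ each, or in one of $W_0,W_1,W_2$, with equal probabilities. Write $R=\bigcup_iR_i$ and $W=\bigcup_iW_i$. With probability $1-o(1)$, all these sets are rich and have roughly their expected sizes.

For $Y\in\{W_0,R_3\}$, consider the number of $u$-bridges in $G$ whose other vertices lie in $Y$. Its mean is at least $c_1(3\rho)^{2\ell}M$. By Lemma 4.5(2), the squares of the effects of single vertices on this number sum to $O(M^2/(pn))$. McDiarmid's inequality shows that, with probability $1-o(1)$, it is at least half its mean for every $u$. Fix a partition with all these properties.

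A $\xi$-clean complex contains at least $(1-2\xi)^kQ_k$ ordered faces of size $k$. So at most $3k\xi Q_k$ ordered $k$-cliques of $\Gamma$ are not faces. Parts 2 and 3 of Lemma 4.5 now give the following.

**(P1)** *Let $u\in V$ and $Y\in\{W_0,R_3\}$. Suppose $|U|\le2\kappa n$ and $d(u,U)\le4\kappa pn$. For every $\xi$-clean complex, $G$ has a $u$-bridge whose other vertices lie in $Y\setminus U$ and whose ends are faces.*

Since $\Gamma$ is $(p,O(\sqrt{pn\log n}))$-bijumbled, the proof of Lemma 3.1 also gives:

**(P2)** *If $|U|\le\kappa n/2$, then only $O(\log n/p)=o(pn)$ vertices have at least $\kappa pn$ neighbours in $U$.*

We run the linking procedure of Section 4.2 in four stages. All connections now have bounded length.

*Stage 1: absorbers.* Use $W_0,W_1,W_2$ in the roles of the three reservoirs. In each round, take a vertex $x\in R$ that belongs to the current complex and has no absorber yet. The next piece is an absorber for $x$ in the unused parts of $W_1\cup W_2$. The vertex $x$ itself remains unused.

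Each round uses a number of vertices bounded independently of $\rho$, and there are at most $13\rho n$ rounds. So Corollary 3.4 applies throughout. We stop when no such $x$ exists. By (C2), the set $B\subseteq R$ of vertices without absorbers then has size at most $\xi n$. From now on, the vertices of $B$ are regarded as removed from $R_0,\dots,R_3$.

Choose a $\xi$-clean complex for which the available parts of $W_2$, $R_0$ and $R_1$ are reservoirs. Take two disjoint unused $G$-faces of size $k$ in $W_2$. By Lemma 4.1, we can join one of them to the first end of the path, through $W_0$ and $W_2$. We join the other to the last end, through $W_1$ and $W_2$. These faces become the new ends, and the linking procedure continues with $R_0\setminus B$, $R_1\setminus B$ and $R_2\setminus B$.

*Stage 2: vertices with many neighbours in $B$.* By (P2), only $o(pn)$ vertices have at least $\kappa pn$ neighbours in $B$. Go through those that lie in $W\cup B$. For each such vertex $u$ that is still unused, take a $u$-bridge in $W_0$ as the next piece. Only $o(pn)$ vertices of $W_0$ have been used at any point, so (P1) applies.

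*Stage 3: long paths.* At most $\alpha|W|/2$ vertices of $W$ have been used. By Corollary 3.4, its unused part satisfies the assumptions of Lemma 3.6. We take pieces from that lemma until at most $\eta n$ vertices of $W$ remain.

*Stage 4: the remaining vertices.* At most $2\eta n$ vertices of $W\cup B$ are unused, and each has fewer than $\kappa pn$ neighbours in $B$. We cover them one at a time by bridges in $R_3\setminus B$. Let $U$ be the set of vertices of $R_3\setminus B$ used so far, so that $|U|\le4\ell\eta n\le\kappa n/2$.

Following [3], we give priority to endangered vertices. Call a vertex *urgent* if it has at least $\kappa pn$ neighbours in $U$, and always treat an uncovered urgent vertex if there is one. Urgent vertices stay urgent, so by (P2) only $o(pn)$ vertices ever become urgent. Each urgent vertex therefore waits at most $o(pn)$ rounds. It follows that every vertex has at most $2\kappa pn$ neighbours in $U$ when it is treated. Thus (P1), applied to $U\cup B$, supplies the required bridge.

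The connections in Stages 2–4 use at most $C(k,\alpha,\gamma,\rho)\,\eta n$ vertices of $R_1\cup R_2$. So Corollary 3.4 applies in every round.

Finally, close the path through $R_0\setminus B$ and $R_1\setminus B$. The resulting $k$-cycle covers $W\cup B$. Every vertex $x$ that it misses has an absorber on the cycle. Replacing each of these absorbers by the corresponding path through $x$ gives a spanning $k$-cycle. ∎

*Proof of Corollary 1.3.* Fix a vertex $v$ and write $d_G(v)=xD_1$. Apply Lemmas 2.2 and 3.1 inductively, with $\varepsilon=o(1)$. For each $j<k$, all but an $o(1)$-fraction of the $j$-cliques $\sigma\subseteq N(v)$ satisfy $|N(\sigma)\cap N_G(v)|=(x+o(1))D_{j+1}$. Hence $N_G(v)$ contains an $(x^k+o(1))$-fraction of the $k$-cliques of $\Gamma[N(v)]$.

The hypothesis gives $x^k\ge\theta^k+\alpha-o(1)$, and so $x\ge\theta+\alpha/(2k)$. Both assumptions of Theorem 1.2 therefore hold, with a smaller $\alpha$. ∎

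### 4.6 Proof of Theorem 1.4

Fix a vertex $u$. By Lemma 2.2, every set of $j\le k$ vertices has $(1+o(1))D_j$ common neighbours.

*The case $k=2$.* Put $U=N(u)$. Delete every edge $vz$ with $v\in U$ and $z\notin U+u$ whose endpoints have a common neighbour in $U$. In the remaining graph, the endpoints of an edge inside $U$ have no common neighbour outside $U+u$. A 2-cycle through $u$ continues with an edge inside $U$, so it never leaves $U+u$. In particular, it is not spanning.

The vertex $u$ loses no edge and no triangle. Any other vertex loses $O((p^2n)^2)$ edges, which is $o(pn)$ because $p^3n=o(1)$. Each of these edges lies in $O(p^2n)$ triangles. Every further triangle lost at this vertex contains another vertex of $U$, and there are $O((p^2n)^2)$ such triangles. The total loss is $o(p^3n^2)$ triangles, as required.

*The cases $k=3,4$.* For every $k$-path $ux_1\dots x_{k+2}$ in $\Gamma$, delete the edge $x_{k+1}x_{k+2}$. No spanning $k$-cycle survives.

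It suffices to show that, for every vertex $v$, we delete $o(pn)$ edges at $v$ and $o(p^3n^2)$ edges inside $N(v)$. Indeed, every edge lies in $O(Q_{k+1}/Q_2)$ copies of $K_{k+1}$ and every triangle in $O(Q_{k+1}/Q_3)$, while $v$ lies in $\Theta(Q_{k+1}/n)$.

Define $\Phi$ as in Section 4.3. The upper bound on $p$ gives
$$\Phi([k+2])=pn^2(np^{b_k})^k\le pn^2\log^{-22}n.$$
The logarithmic factors in Lemma 2.1 are at most $\log^{18}n$ here. As before, $\Phi(S)\ge pn$ for nonempty $S$.

We also have $\Phi(S)\ge n$ whenever $S$ meets $\{k+1,k+2\}$. To see this, put $s=|S|$. The set $S\cup\{0\}$ spans at most $\binom{s+1}2-1$ edges if $s\le k$, and at most $ks-\binom k2$ edges otherwise. Both numbers are at most $k(s-1)$, and $np^k\ge1$.

Rooting the path at $u$ and at $x_{k+1}$ or $x_{k+2}$, Lemma 2.1 shows that $o(pn)$ edges are deleted at each vertex.

Now consider paths with $x_{k+1},x_{k+2}\in N(v)$. Suppose first that $v\notin\{x_1,\dots,x_k\}$. We use $u$ and $v$, which may coincide, as roots, and add the two edges from $v$. Up to the logarithmic factor, each summand in Lemma 2.1 is
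$$\frac{\Phi([k+2])\,p^2}{\Phi(S)\,p^{|S\cap\{k+1,k+2\}|}}\le\Phi([k+2])\,p^2.$$
So there are $o(p^3n^2)$ such paths.

If instead $v=x_i$ for some $1\le i\le k$, we root the path at $u$ and $x_i$. The number of paths is then $O(\log^{18}n)\,\Phi([k+2])/(pn)=o(n)$. This is $o(p^3n^2)$, since $p\ge n^{-1/3}$. ∎
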